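\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Asymptotic Stability for Quantum V-Systems
Coupled to a Wave Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite-level quantum system whose ground level is connected to
each excited level through a scalar wave field. Goudon proved that, for weak
coupling, the ground-to-excited coherences fade and that pure states of low
energy relax to the ground state, with an exponential rate of order $1/c$ when
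the wave speed $c$ is large. We deduce this theorem from an exact dissipation
identity and a single compactness argument. The same proof gives exponential
decay at every wave speed.
\end{abstract}

\vspace*{.3cm}
{\small
\noindent{\bf Keywords.} Open quantum systems. Radiation damping. Observability.
\\[.2cm]
\noindent{\bf Math.~Subject Classification.} 35Q40, 35B40.}

\section{Introduction}

A quantum system with $n+1$ energy levels is represented by a density matrix
$\rho$, that is, a nonnegative hermitian matrix of trace one. Its diagonal
entries are called populations and its other entries coherences. We let $\rho$
exchange energy with a scalar field $\psi$ on $\mathbb R^3$ through
\begin{gather}
i\hbar\dot\rho=[H_{\rm free}+\Phi V,\rho],\qquad
\Phi(t)=\int_{\mathbb R^3}\sigma(z)\psi(t,z)\ud z,\label{Liouv}\\
(\partial_t^2-c^2\Delta)\psi=-c^2\sigma\Tr(\rho V).\label{wave}
\end{gather}
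Here $\sigma$ is a form function, $c>0$ is the wave speed, and $H_{\rm free}$,
$V$ are constant hermitian matrices. One speaks of a V-system when $V$ only
connects the ground level to the excited levels. The total energy is conserved,
but waves carry part of it away, and the quantum system is expected to settle
down.

For a classical particle, this kind of relaxation was established by Komech,
Spohn and Kunze \cite{KSK} and by Bruneau and De~Bi\`evre \cite{BdB}; a related
two-state quantum model is studied in \cite{GRN}. The result for V-systems is
due to Goudon \cite[Theorems~3.4 and~5.1]{G}, whose proof has two parts.
Convergence comes from far-field asymptotics, a Tauberian theorem and a study of
limit trajectories. The rate is then obtained by expanding the memory term in
powers of $1/c$, building a symmetrizer and a hypocoercive corrector for the
resulting linear system, and absorbing the remainders for large $c$.

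Our aim is to obtain both parts at once. We write down a Lyapunov functional for
the full nonlinear system, whose derivative is exactly $-D^2/c$, where $D$
measures the outgoing wave. We then show that $D$ controls the ground-to-excited
coherences, uniformly for large $c$. The factor $1/c$ in the decay rate is the
one in this identity. No far-field estimate, expansion in $1/c$ or
hypocoercivity construction is needed.

The ideas we use have well-known sources. Expressing the radiated energy through
a convolution, which is injective when $\widehat\sigma$ has no zero, comes from
\cite{KSK}. Storing the past in the solution of a transport equation is in the
spirit of Dafermos \cite{Daf} and of Lax and Phillips \cite{LP}. Proving
observability by contradiction, with a rescaling that leads to a linear or a
nonlinear limit, is the compactness--uniqueness method for damped waves
\cite{Z,DLZ}; we let the time window grow to infinity, as in \cite{JL}.
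Borrowings from \cite{G} are indicated where they occur, and are proved here.

Section~\ref{sec:prelim} fixes the assumptions and derives the dissipation
identity. The theorem is stated and proved in Section~\ref{sec:V}, and
Section~\ref{sec:comm} compares it with \cite{G}. In summary, under the
weak-coupling condition of \cite{G}:
\begin{itemize}
\item one inequality yields both the damping of the ground-to-excited coherences
of all states and the exponential relaxation of pure states of low energy;
\item the rate of order $1/c$ holds on $[c_*,\infty)$ for an arbitrary $c_*>0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout the paper,
\[
H_{\rm free}=\hbar\diag(\omega_0,\dots,\omega_n),\quad
0\le\omega_0<\dots<\omega_n,\qquad
V=\begin{pmatrix}0&v^\top\\ v&0\end{pmatrix},
\]
where $v\in\mathbb R^n$ has no zero component. We put $\nu_j=\omega_j-\omega_0$
and $\Omega=\diag(\nu_1,\dots,\nu_n)$. The function
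$\sigma\in C_c^\infty(\mathbb R^3)$ is nonnegative, radial, supported in
$\{|z|\le R_*\}$, and
\begin{equation}\label{Wiener}
\widehat\sigma(\xi)=\int_{\mathbb R^3}e^{-i\xi\cdot z}\sigma(z)\ud z\neq0
\qquad\text{for all }\xi\in\mathbb R^3.
\end{equation}
The data $(\psi,\partial_t\psi)|_{t=0}\in\dot H^1\times L^2$ are real and
supported in $\{|z|\le R_I\}$. The strength of the coupling is measured by
\[
\kappa=\int_{\mathbb R^3}\frac{|\widehat\sigma(\xi)|^2}{|\xi|^2}
\frac{\ud\xi}{(2\pi)^3},\qquad
\beta=\frac{v^\top\Omega^{-1}v}{\hbar},\qquad \chi=2\kappa\beta,
\]
and the total energy is
\[
\mathcal E=\frac12\int_{\mathbb R^3}\Big(\frac{|\partial_t\psi|^2}{c^2}
+|\nabla\psi|^2\Big)\ud z+\Tr(\rho H_{\rm free})+\Phi\Tr(\rho V).
\]
Except in the statement of Theorem~\ref{main}, we take $\hbar=1$ and
$\omega_0=0$. To reach this case, subtract $\hbar\omega_0\mathbb I$ from
$H_{\rm free}$ and divide $V$ and $\psi$ by $\sqrt\hbar$. This preserves $\rho$
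and $\chi$, and turns $\mathcal E$ into $\mathcal E/\hbar-\omega_0$.

\subsection{Block form of density matrices}

We write
\[
\rho=\begin{pmatrix}1-\theta&r^*\\ r&B\end{pmatrix},\qquad
y=\Tr(\rho V)=2\re(v^\top r),\qquad
h=\Tr(\rho H_{\rm free})=\sum_{j=1}^n\nu_jB_{jj}.
\]
The vector $r\in\mathbb C^n$ collects the ground-to-excited coherences, and
$\theta=\Tr B\in[0,1]$ is the excited population. The $2\times2$ principal minors
of $\rho$ give $|r_j|^2\le(1-\theta)B_{jj}$. With the Cauchy--Schwarz inequality,
we obtain
\begin{equation}\label{basic}
|r|^2\le\theta,\qquad \nu_1\theta\le h\le\nu_n\theta,\qquad
y^2\le4\beta\sum_{j=1}^n\nu_j|r_j|^2\le4\beta(1-\theta)h.
\end{equation}
The state is pure when $\rho$ has rank one. The minors then vanish and
$\Tr(\rho^2)=1$, so that
\begin{equation}\label{pure}
|r|^2=(1-\theta)\theta,\qquad \|\rho-e_0e_0^\top\|^2=2\theta,
\end{equation}
where $e_0=(1,0,\dots,0)^\top$ and $\|\cdot\|$ is the Hilbert--Schmidt norm.

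Equation \eqref{Liouv} acts by unitary conjugation, so it preserves density
matrices and purity. It implies
\begin{equation}\label{ode}
i\dot r=\Omega r+\Phi\big((1-\theta)v-Bv\big),\qquad
\dot y=2\im(v^\top\Omega r),\qquad \dot h=-\Phi\dot y.
\end{equation}
The first relation is the lower left block of \eqref{Liouv}. The second follows
because $v^\top Bv$ is real. The third says that
$\Tr\big((H_{\rm free}+\Phi V)\dot\rho\big)=0$.

\subsection{The memory kernel}

Solving \eqref{wave} by Fourier transform gives
\[
\Phi(t)=\Phi_I(t)-\int_0^{ct}k(s)\,y(t-s/c)\ud s,\qquad
k(s)=\int_{\mathbb R^3}\frac{\sin(s|\xi|)}{|\xi|}|\widehat\sigma(\xi)|^2
\frac{\ud\xi}{(2\pi)^3},
\]
where $\Phi_I$ is the potential of the free wave with the same initial data.
Thus \eqref{Liouv} is a Volterra equation with continuous coefficients. Picard
iteration provides a unique $C^1$ solution $\rho$, which is global since it is
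bounded. By \eqref{ode}, $y$ is $C^2$.

To factor the kernel, set
\[
g(x)=\frac1{\sqrt{4\pi}}\int_{\mathbb R^2}\sigma(x,z')\ud z',\qquad
G(s)=\int_{\mathbb R}g(x)g(x-s)\ud x.
\]
These functions are even, and supported in $[-R_*,R_*]$ and $[-2R_*,2R_*]$
respectively. Since $\widehat\sigma(\xi)=\sqrt{4\pi}\,\widehat g(|\xi|)$, Fourier
inversion and polar coordinates yield
\[
G(s)=\frac1\pi\int_0^\infty\cos(s\tau)\,\widehat g(\tau)^2\ud\tau,\qquad
k(s)=\frac2\pi\int_0^\infty\tau\sin(s\tau)\,\widehat g(\tau)^2\ud\tau=-2G'(s),
\]
and likewise $\kappa=2G(0)=\int_0^{2R_*}k(s)\ud s$. By Huygens' principle,
$\Phi_I(t)=0$ once $ct\ge R_*+R_I$. Therefore
\begin{equation}\label{delay}
\Phi(t)=-\int_0^{2R_*}k(s)\,y(t-s/c)\ud s\qquad
\text{for }t\ge t_c:=\frac{2R_*+R_I}{c}.
\end{equation}

\subsection{Conservation and dissipation laws}

By \eqref{wave}, the integral term of $\mathcal E$ has derivative $-y\dot\Phi$.
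As $\dot h=-\Phi\dot y$, the total energy is constant. Plancherel's formula gives
$|\Phi|\le\sqrt\kappa\,\|\nabla\psi\|_{L^2}$, so that at all times
\begin{equation}\label{energy}
\mathcal E(0)\ge h+\frac{\Phi^2}{2\kappa}+\Phi y\ge h-\frac\kappa2y^2.
\end{equation}
The right-hand side is the reduced energy of \cite[Section~3.1]{G}. It becomes
monotone after we add a term depending on the recent past. For $t\ge t_c$ and
$|x|\le R_*$, let
\begin{equation}\label{deff}
f(t,x)=\int_0^{2R_*}g(x-s)\,\dot y(t-s/c)\ud s,\qquad D(t)=f(t,R_*).
\end{equation}

\begin{lemma}[Dissipation]\label{diss}
For $t\ge t_c$, the functional
\[
\mathcal L=h-\frac\kappa2y^2+\frac1{c^2}\int_{-R_*}^{R_*}f^2\ud x
\qquad\text{satisfies}\qquad \dot{\mathcal L}=-\frac{D^2}{c}.
\]
\end{lemma}

\noindent{\bf Proof.}
Inserting $k=-2G'$ in \eqref{delay} and integrating by parts, we get
\[
\Phi+\kappa y=\frac2c\int_0^{2R_*}G(s)\,\dot y(t-s/c)\ud s
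=\frac2c\int_{-R_*}^{R_*}gf\ud x.
\]
Moreover $f(t,-R_*)=0$, and
\[
\frac1c\partial_tf+\partial_xf
=-\int_0^{2R_*}\partial_s\big[g(x-s)\,\dot y(t-s/c)\big]\ud s=g(x)\dot y(t).
\]
Multiply this equation by $2f/c$ and integrate in $x$:
\[
\frac{\ud}{\ud t}\,\frac1{c^2}\int_{-R_*}^{R_*}f^2\ud x+\frac{D^2}c
=(\Phi+\kappa y)\dot y=-\frac{\ud}{\ud t}\Big(h-\frac\kappa2y^2\Big).
\]
\QED

\section{Large time behavior of V-systems}\label{sec:V}

\begin{theo}\label{main}
Assume the weak-coupling condition
\begin{equation}\label{small}
\chi=\frac{2\kappa}{\hbar}\,v^\top\Omega^{-1}v<1.
\end{equation}
\begin{enumerate}
\item[(i)] For every $c>0$ and every solution, $r(t)\to0$ as $t\to\infty$.
\item[(ii)] Let $c_*>0$, $R_I>0$ and $\mathcal E_*<\hbar\omega_1$. There are
$K_*,\lambda_*>0$ such that, for every $c\ge c_*$, every pure solution with
$\mathcal E(0)\le\mathcal E_*$ satisfies
\[
\|\rho(t)-e_0e_0^\top\|\le K_*e^{-\lambda_*t/c}\qquad\text{for all }t\ge0.
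\]
\end{enumerate}
In particular, for every $c>0$, a pure solution with
$\mathcal E(0)<\hbar\omega_1$ converges to $e_0e_0^\top$.
\end{theo}

This contains \cite[Theorem~5.1]{G} and its three-level case
\cite[Theorem~3.4]{G}, where the unknowns are $q=2\re r$ and $p=-2\im r$. Note
that for fixed initial data $\mathcal E(0)$ is nonincreasing in $c$, so the
energy condition need only be checked at $c=c_*$.

\subsection{Observability by the outgoing wave}

Both assertions will follow from the next inequality, which holds for pure and
mixed states alike.

\begin{proposition}\label{obs}
Assume \eqref{small}. Let $c_*>0$, $\alpha>0$ and $L=2R_*/c_*$. There is $T\ge L$
such that, for every $c\ge c_*$, every solution and every $t\ge t_c+T$,
\begin{equation}\label{eq:obs}
\max_{[t-L,t]}|r|^2\le\alpha\max_{[t-T,t+T]}\theta+T\int_{t-T}^{t+T}D(s)^2\ud s.
\end{equation}
\end{proposition}

We first rule out constant nonzero potentials. This step, with the time average
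and the completed square, is taken from
\cite[Lemma~3.10 and Proposition~5.2]{G}. A positivity argument replaces the
eigenvector computations made there.

\begin{lemma}\label{static}
Assume \eqref{small}. Let $\Phi$ be a real constant and $H=H_{\rm free}+\Phi V$.
If density matrices $\rho(t)$ satisfy $i\dot\rho=[H,\rho]$ and
$\Phi=-\kappa\Tr(\rho(t)V)$ for all $t\ge0$, then $\Phi=0$.
\end{lemma}

\noindent{\bf Proof.}
The commutator of $H$ with $\frac1t\int_0^t\rho$ is $i(\rho(t)-\rho(0))/t$, which
tends to $0$. Replacing $\rho$ by a limit point of these averages, we may assume
that $\rho$ is constant and commutes with $H$. For
$u=(u_0,u')\in\mathbb C\times\mathbb C^n$,
\[
u^*Hu=\big|\Omega^{1/2}u'+\Phi u_0\Omega^{-1/2}v\big|^2-\beta\Phi^2|u_0|^2,
\]
so $H+\beta\Phi^2\mathbb I\ge0$. A product of two commuting nonnegative matrices
is nonnegative. Hence
\[
0\le2\re\big(e_0^\top(H+\beta\Phi^2\mathbb I)\rho\,e_0\big)
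=\Phi y+2\beta\Phi^2(1-\theta)\le-\frac{1-\chi}{\kappa}\,\Phi^2,
\]
which forces $\Phi=0$.
\QED

\noindent{\bf Proof of Proposition~\ref{obs}.}
Suppose that, for each integer $m\ge L$, inequality \eqref{eq:obs} with $T=m$
fails for some speed $c_m\ge c_*$, some solution $\rho^{(m)}$ and some time. We
translate this time to $0$. Then \eqref{delay} and \eqref{deff} hold on $[-m,m]$.

\smallskip
{\it Step 1: Rescaling and limit.}
Let $\delta_m=\big(\max_{[-m,m]}\theta^{(m)}\big)^{1/2}$. Since $|r|^2\le\theta$
and \eqref{eq:obs} fails, $0<\delta_m\le1$. Set
\[
\big(w^{(m)},\eta^{(m)},\phi^{(m)},d^{(m)}\big)
=\frac1{\delta_m}\big(r^{(m)},y^{(m)},\Phi^{(m)},D^{(m)}\big).
\]
Then $|w^{(m)}|\le1$ on $[-m,m]$, and the failure of \eqref{eq:obs} gives
\begin{equation}\label{fail}
\max_{[-L,0]}|w^{(m)}|^2>\alpha,\qquad \int_{-m}^m|d^{(m)}|^2\ud t<\frac1m.
\end{equation}
By \eqref{delay}, $\phi^{(m)}$ is bounded on $[-m+L,m]$, uniformly in $m$. By
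\eqref{Liouv} and \eqref{ode}, so are $\dot\rho^{(m)}$ and $\dot w^{(m)}$. The
Arzel\`a--Ascoli theorem provides a subsequence along which
$(\rho^{(m)},w^{(m)})\to(\rho,w)$ locally uniformly on $\mathbb R$,
$\delta_m\to\delta\ge0$ and $1/c_m\to\varepsilon\ge0$.

Both $\eta^{(m)}$ and $\dot\eta^{(m)}$ are fixed real-linear functions of
$w^{(m)}$, by \eqref{ode}. Hence $\eta^{(m)}$ tends to $\eta=2\re(v^\top w)$ in
$C^1_{\rm loc}$, and $\dot\eta$ is bounded on $\mathbb R$. By \eqref{delay} and
\eqref{deff}, $\phi^{(m)}$ and $d^{(m)}$ converge locally uniformly to
\[
\phi(t)=-\int_0^{2R_*}k(s)\,\eta(t-\varepsilon s)\ud s,\qquad
d(t)=\int_0^{2R_*}g(R_*-s)\,\dot\eta(t-\varepsilon s)\ud s,
\]
and $d=0$ by \eqref{fail}. Finally, $\rho(t)$ is a density matrix and
\begin{equation}\label{limit}
\begin{gathered}
i\dot\rho=[H_{\rm free}+\delta\phi V,\rho],\qquad \Tr(\rho V)=\delta\eta,
\qquad\theta\le\delta^2,\\
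i\dot w=\Omega w+\phi\big((1-\theta)v-Bv\big).
\end{gathered}
\end{equation}

{\it Step 2: The limit potential is constant.}
The function $d$ is the convolution of the bounded function $\dot\eta$ with a
compactly supported measure, whose Fourier transform is
$\tau\mapsto e^{-i\varepsilon R_*\tau}\,\widehat g(\varepsilon\tau)$. This
multiplier is smooth and, by \eqref{Wiener}, has no zero; this includes the case
$\varepsilon=0$. Since $d=0$, the distributional Fourier transform of $\dot\eta$
vanishes. Thus $\eta$ is constant, and $\phi=-\kappa\eta$.

\smallskip
{\it Step 3: The limit coherences vanish.}
We claim that $i\dot w=\Omega w+\phi v$. If $\delta=0$, this follows from
\eqref{limit}, since $\theta=0$ and hence $B=0$. If $\delta>0$,
Lemma~\ref{static} with $\Phi=\delta\phi$ gives $\phi=0$, and the claim holds
again. Therefore $w(t)=\kappa\eta\,\Omega^{-1}v+e^{-it\Omega}b$ for some
$b\in\mathbb C^n$, and the relation $\eta=2\re(v^\top w)$ becomes
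\[
(1-\chi)\eta=\sum_{j=1}^nv_j\big(b_je^{-i\nu_jt}+\overline{b_j}e^{i\nu_jt}\big)
\qquad\text{for all }t\in\mathbb R.
\]
The frequencies $0,\pm\nu_1,\dots,\pm\nu_n$ are distinct, $\chi\ne1$ and
$v_j\neq0$. So $\eta=0$ and $b=0$. Then $w=0$, which contradicts the first
inequality in \eqref{fail}.
\QED

\subsection{Decoherence and exponential relaxation}

\noindent{\bf Proof of Theorem~\ref{main}.}
By \eqref{basic}, $h-\frac\kappa2y^2\ge\nu_1\theta\,(1-\chi+\chi\theta)$. The last
factor is at least $1-\chi$, and also at least $\theta$. With \eqref{energy}, we
deduce
\begin{equation}\label{lower}
\mathcal L(t)\ge(1-\chi)\nu_1\theta(t),\qquad \mathcal E(0)\ge\nu_1\theta(t)^2.
\end{equation}

(i) Since $\mathcal L\ge0$, Lemma~\ref{diss} shows that $D^2$ is integrable on
$[t_c,\infty)$. Proposition~\ref{obs} with $c_*=c$ then gives
$\limsup_{t\to\infty}|r(t)|^2\le\alpha$ for every $\alpha>0$.

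\smallskip
(ii) In our normalization $\mathcal E_*<\nu_1$, and by \eqref{lower} we may
assume $\mathcal E_*\ge0$. The same inequality gives
$1-\theta\ge a:=1-\sqrt{\mathcal E_*/\nu_1}>0$ at all times. Hence
$h\le\nu_n\theta\le\nu_n|r|^2/a$ by \eqref{pure}. Put $L=2R_*/c_*$ and
$t_*=(2R_*+R_I)/c_*$. For $t\ge t_*$, \eqref{ode} and \eqref{deff} give
$|f(t,x)|\le2\|g\|_{L^1}|\Omega v|\max_{[t-L,t]}|r|$. These bounds and
\eqref{lower} provide $C\ge1$, independent of $c\ge c_*$ and of the solution,
such that
\begin{equation}\label{equiv}
\theta(t)\le C\mathcal L(t),\qquad
\mathcal L(t)\le C\max_{[t-L,t]}|r|^2\le C\qquad\text{for }t\ge t_*.
\end{equation}
Take $T$ from Proposition~\ref{obs} with $\alpha=1/(2C^2)$. For $t\ge t_*$, apply
\eqref{eq:obs} at time $t+T$. By \eqref{equiv} and Lemma~\ref{diss},
\[
\mathcal L(t+2T)\le\mathcal L(t+T)
\le\frac12\mathcal L(t)+CTc\,\big(\mathcal L(t)-\mathcal L(t+2T)\big).
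\]
Rearranging, we obtain
\[
\mathcal L(t+2T)\le\Big(1-\frac1{2(1+CTc)}\Big)\mathcal L(t)
\le e^{-4T\lambda_*/c}\mathcal L(t),\qquad
\lambda_*:=\frac1{8T(1/c_*+CT)}.
\]
We iterate from $t_*$ and use that $\mathcal L$ is nonincreasing. With
\eqref{pure} and \eqref{equiv}, this gives
\[
\|\rho(t)-e_0e_0^\top\|^2=2\theta(t)\le2C^2e^{-2\lambda_*(t-t_*-2T)/c}
\]
for $t\ge t_*$. The bound also holds for $t\le t_*$, because $\theta\le1\le C$.
Assertion (ii) follows with $K_*=\sqrt2\,Ce^{\lambda_*(t_*+2T)/c_*}$.
\QED

\section{Comments}\label{sec:comm}

\noindent{\bf Small wave speeds.}
The simulations of \cite[Section~6.3]{G} relax very slowly for small $c$, and it
is left undecided there whether exponential decay survives. By
Theorem~\ref{main} it does, although $\lambda_*$ may degenerate as $c_*\to0$. The
proof only needs $\sigma$ to be $C^1$ rather than $C^\infty$, so it also covers
the Wendland function used in these simulations.

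\medskip
\noindent{\bf The constants.}
In \cite{G} the nonlinear estimate starts at a time supplied by the qualitative
convergence. No such time is needed here, which is why $K_*$ is uniform in $c$
and in the data. On the other hand, $T$ is obtained by contradiction. Our
argument therefore gives no numerical value for $\lambda_*$, and does not replace
the explicit bounds for the reduced linear system in \cite[Section~5]{G}.

\end{document}
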